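\documentclass[reqno,11pt]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}

\DeclareMathOperator{\Prob}{Prob}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title{A Short Proof That the Clairvoyant Demon Has a Hard Task}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Give every row and every column of the lattice quadrant one of $m$ colors,
uniformly and independently.
A path from the origin may step up or to the right, but only through points
whose row and column differ in color.
G\'acs showed that if an infinite path exists with positive probability,
then the probability that the longest path is finite but has length at
least $n$ is bounded below by a power of $n$.
We give a simpler proof.
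It follows the difference of the two colors modulo $m$ along the path, and
needs just one union bound.
A short addition gives a power lower bound also for the probability that the
longest path has length exactly $n$.
\end{abstract}

\keywords{Dependent percolation, clairvoyant scheduling, power law}

\maketitle

\section{Statement of the result}

\subsection{Introduction}

Fix $m\ge 2$, and let $X(0),X(1),\ldots$ and $Y(0),Y(1),\ldots$ be
independent random variables, each uniform on the set of \emph{colors}
$\{0,\ldots,m-1\}$.
Put a token at the beginning of each of the two sequences.
At every tick of a clock a demon, who can see both sequences in full, moves
exactly one token forward by one place.
The demon \emph{wins} if the two tokens never stand on equal colors.
The following fact, which we do not use, settles a conjecture of
Coppersmith, Tetali and Winkler~\cite{CTW}.

\begin{proposition}[G\'acs \cite{GacsWalks}; see also \cite{BSS}]
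For all large $m$ the demon has a positive probability of being able to win.
\end{proposition}

\subsection{Graph reformulation}

Record the positions of the tokens as a point $(i,j)\in\ZZ_{\ge0}^{2}$,
lying in \emph{column} $i$ and \emph{row} $j$.
The point is \emph{white} if $X(i)\ne Y(j)$.
A \emph{path} moves by \emph{horizontal} steps $(i,j)\to(i+1,j)$ and
\emph{vertical} steps $(i,j)\to(i,j+1)$, and it is white if all its points
are.
Its \emph{length} is the number of its steps, which is also the $L_{1}$
distance between its ends.

Let $T$ be the supremum of the lengths of white paths from the origin, with
$T=-1$ if the origin is not white.
So the origin percolates to distance $n$ when $T\ge n$.
By K\"onig's lemma, $T=\infty$ means that an infinite white path starts at
the origin, that is, that the demon can win.
Put $\theta=\Prob(T=\infty)$; this number depends only on $m$.

When steps in all four directions are allowed, four colors are enough for
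percolation, by the work of Balister, Bollob\'as and Stacey~\cite{BBS} and
of Winkler~\cite{Winkler}, and large finite clusters are exponentially
unlikely.
G\'acs discovered that the directed model behaves differently.

\begin{theorem}[G\'acs \cite{GacsHard}]\label{t.tail}
Suppose $\theta>0$.
Then there are $C,\alpha>0$, determined by $m$, such that
\[
  \Prob(n\le T<\infty)\ge Cn^{-\alpha}\qquad\text{for all } n\ge1 .
\]
\end{theorem}

Our aim is a simpler proof of this theorem.
The only earlier proof we know is the one in~\cite{GacsHard}, and we keep
its basic idea: a stretch of logarithmic length that cycles through the
colors has polynomial probability, and it is incompatible with short runs in
the other sequence that cycle the opposite way.
G\'acs places such a stretch in $Y$, and estimates the gaps between the
random positions of the runs in $X$.
Three geometric arguments follow: a path rises to the stretch before it
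passes the $n$th run, each run meets the stretch in a stack of diagonal
barriers, and no path fits between two stacks.

We make two changes.
First, we place a stretch in both sequences.
It then does not matter in which direction the path travels, and neither the
random positions nor the first geometric argument is needed.
Second, we prescribe the increments of the colors modulo $m$ instead of the
colors.
The rest of the geometry then reduces to the remark that a residue which
keeps increasing by $1$ must hit $0$.
(That two tokens on a cycle cannot pass each other is familiar from the case
$m=3$, for which see~\cite{Winkler}.)
The exponent does not suffer: we get $\alpha=2(m-1)^{2}m^{m-1}\ln m$, while
the one in~\cite{GacsHard} exceeds $m^{m+2}\ln m$.

The argument also tells where the paths die, and this gives a pointwise
bound.
The abstract of~\cite{GacsWalks} describes the power law informally in such
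terms, but what \cite{GacsHard} proves is the tail bound above.

\begin{theorem}\label{t.point}
Suppose $\theta>0$.
With the above value of $\alpha$, there is a $C'>0$, determined by $m$, such
that $\Prob(T=N)\ge C'N^{-3\alpha-1}$ for all $N\ge1$.
\end{theorem}

\section{The proof}

Read the colors as residues modulo $m$, and put $r=m-1$ and $p=m^{-r}$.
For $i,j\ge1$, call column $i$ \emph{marked} if $X(i)=X(i-1)+1$, and row $j$
\emph{marked} if $Y(j)=Y(j-1)-1$.
The variables $X(0)$, $Y(0)$ and all the increments of $X$ and $Y$ are
independent and uniform.
So rows and columns are marked independently with probability $1/m$, and the
marks with index greater than $n$ are independent of the colors with index
at most $n$.
Each step of a path enters one new column or one new row; call the step
\emph{marked} if that column or row is marked.

\begin{lemma}\label{l.run}
A white path never makes $r$ marked steps in succession.
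\end{lemma}

\begin{proof}
A marked step adds $1$ to $X(i)-Y(j)$.
In the course of $m-1$ such steps this difference takes all $m$ values,
including $0$.
\end{proof}

For $n,k\ge1$, let $B_{n}$ consist of the $2n$ points $(i,n)$ and $(n,i)$
with $0\le i<n$.
A path from the origin can leave the square $[0,n-1]^{2}$ only through
$B_{n}$.
Let $\cS_{n,k}$ be the event that some white path of length $kr^{2}$ starts
in $B_{n}$.
Let $\cE_{n,k}$ be the event that all rows and all columns numbered
$n+1,\ldots,n+kr^{2}$ are marked; its probability is $m^{-2kr^{2}}$.

\begin{lemma}\label{l.escape}
$\Prob(\cS_{n,k}\mid\cE_{n,k})\le 2ne^{-pk}$.
\end{lemma}

\begin{proof}
Suppose that $\cE_{n,k}$ holds and that a white path of length $kr^{2}$
starts at a given point $(i,n)$.
All its vertical steps are marked.
By Lemma~\ref{l.run}, any $r$ successive steps include a horizontal one, so
the path enters the columns $i+1,\ldots,i+kr$.
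Split these into $k$ blocks of $r$ adjacent columns.
No block is fully marked, for the $r$ steps entering its columns, together
with the vertical steps between them, would contradict Lemma~\ref{l.run}.

Given $\cE_{n,k}$, the columns are still marked independently, each with
probability $1/m$ or $1$.
So the conditional probability that none of these $k$ blocks is fully marked
is at most $(1-p)^{k}\le e^{-pk}$.
Exchanging rows and columns gives the same bound for the starting point
$(n,i)$.
Now sum over $B_{n}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.tail}]
An event $\cA$ determined by the colors with index at most $n$ is
independent of $\cE_{n,k}$.
Conditioning on $\cE_{n,k}$ and using Lemma~\ref{l.escape}, we get
\begin{equation}\label{e.main}
  \Prob(\cA\setminus\cS_{n,k})
  \ge m^{-2kr^{2}}\bigl(\Prob(\cA)-2ne^{-pk}\bigr).
\end{equation}
Take $\cA=\{T\ge n\}$, which has probability at least $\theta$, and
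$k=\lceil p^{-1}\ln(4n/\theta)\rceil$.
Since $T=\infty$ implies $\cS_{n,k}$,
\[
  \Prob(n\le T<\infty)\ \ge\ \frac{\theta}{2}\,m^{-2kr^{2}}
  \ \ge\ \frac{\theta}{2}\,m^{-2r^{2}}
         \Bigl(\frac{\theta}{4n}\Bigr)^{\alpha},
\]
where $\alpha=2r^{2}p^{-1}\ln m$.
\end{proof}

This completes the proof of G\'acs's theorem.
For the pointwise bound we apply \eqref{e.main} to a different event.

\begin{proof}[Proof of Theorem~\ref{t.point}]
First we show that
\begin{equation}\label{e.shift}
  \Prob(T=t+1)\ge\Prob(T=t)/m\qquad\text{for } 0\le t<\infty.
\end{equation}
Let $T'$ be defined like $T$, from the sequences $(X(1),X(2),\ldots)$ and
$Y$.
It has the law of $T$ and is independent of the event $X(0)=X(1)$.
On that event $T'=t$ implies $T=t+1$.
Indeed, a white path from $(1,0)$ can be extended back to the origin, while
merging columns $0$ and $1$ shortens a white path from the origin by at most
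one step.
This proves \eqref{e.shift}.
Since $T=0$ when $X(0)=Y(1)\ne Y(0)=X(1)$, it follows that $\Prob(T=N)>0$
for every $N\ge1$.
So we may assume that $N$ is large.

Put $k=\lceil p^{-1}\ln(4N^{2}/\theta)\rceil$ and $\ell=kr^{2}$; for large
$N$ we have $\ell<N$.
Let $\cA_{n}$ be the event that a white path of length $N-\ell$ from the
origin exists within $[0,n]^{2}$, but none exists within $[0,n-1]^{2}$.
The events $\cA_{1},\ldots,\cA_{N}$ cover $\{T=\infty\}$, so we can fix
$n\le N$ with $\Prob(\cA_{n})\ge\theta/N$.
On $\cA_{n}$, a white path of length $N$ from the origin would reach $B_{n}$
with at least $\ell$ steps to go.
Hence $\cA_{n}\setminus\cS_{n,k}$ implies $N-\ell\le T<N$.
By \eqref{e.main} and \eqref{e.shift},
\[
  \frac{\theta}{2N}\,m^{-2\ell}
  \le\Prob(N-\ell\le T<N)
  \le\sum_{j=1}^{\ell}m^{j}\Prob(T=N)
  \le 2m^{\ell}\Prob(T=N).
\]
The theorem follows, because
$m^{-3\ell}\ge m^{-3r^{2}}\bigl(\theta/(4N^{2})\bigr)^{3\alpha/2}$.
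\end{proof}

\end{document}
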